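\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The half-space property and $M$-parabolicity]
{Short proofs of the half-space property and the capacity criterion for $M$-parabolic manifolds}
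\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. Ding proved that a proper minimal hypersurface in a half-space of $P\times\R$ is a slice whenever $P$ is $M$-parabolic, with no assumption on curvature. In this paper, we give a short proof which solves no boundary value problem and uses no geometric measure theory. The inf-convolution of the lower envelope of the hypersurface is almost a supersolution of the minimal hypersurface equation, and a single test function shows that the envelope is constant.

We also derive Ding's characterization of $M$-nonparabolic manifolds from one classically solvable Dirichlet problem. One of its four conditions needs a normalization, which we supply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Si$ and $P$ are connected complete Riemannian $n$-manifolds without boundary, and $D$ is the Levi-Civita connection. We write
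$$F(\xi)=\sqrt{1+|\xi|^2}-1,\qquad Tu=\frac{Du}{\sqrt{1+|Du|^2}},\qquad \cM u=\dv(Tu).$$
The mean curvature vector of the graph of $u$ is $\cM u$ times the upward unit normal. For a compact set $K\subset\Si$ and $t>0$, let $\cL_t(K)$ consist of the compactly supported Lipschitz functions $\phi:\Si\to[0,t]$ which equal $t$ on $K$. Ding \cite{D} introduced the capacity
$$\capa_t(K)=\inf_{\phi\in\cL_t(K)}\cE(\phi),\qquad \cE(\phi)=\int_\Si F(D\phi),$$
and called $\Si$ \emph{$M$-parabolic} if $\capa_t(K)=0$ for some $t>0$ and some compact $K$ with $\cH^n(K)>0$. As $F(\xi)\le|\xi|^2/2$, this class contains all parabolic manifolds.

If $\cM u=0$ on $\Si\setminus K$, the \emph{flux} of $u$ around $K$ is
\begin{equation}\label{flux}
\Phi(u)=\int_{\Si\setminus K}\lan Tu,D\eta\ran,
\end{equation}
where $\eta$ is a compactly supported Lipschitz function equal to $1$ near $K$. The equation makes it independent of $\eta$. The first of the two results that we reprove is \cite[Theorem 1.1]{D}.

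\begin{theorem}\label{equiv}
The following conditions on $\Si$ are equivalent.
\begin{enumerate}
\item $\capa_t(K)>0$ for some $t>0$ and some compact set $K$.
\item $\capa_t(K)>0$ for all $t>0$ and all compact sets $K$ with $\cH^n(K)>0$.
\item Whenever $K$ is compact and $\cH^n(K)>0$, the equation $\cM u=0$ has a smooth, positive, bounded, non-constant solution on $\Si\setminus K$ with $\Phi(u)\ne0$.
\item Some smooth bounded non-constant function $u$ on $\Si$ satisfies $\cM u\le0$. In other words, $\Si$ carries a non-flat bounded entire graph whose mean curvature, for the downward normal, is nonnegative.
\end{enumerate}
\end{theorem}

The requirement $\Phi(u)\neq0$ is absent from \cite{D}, so our implication $(1)\Rightarrow(3)$ is stronger than the one stated there. Without some normalization the converse is false, even for $\Si=\R^2$ (Proposition \ref{plane}). In the body of \cite{D} the converse is proved for area-minimizing solutions with constant boundary data, and Remark \ref{minimizing} recovers that version as well.

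We turn to the half-space property. Hoffman-Meeks \cite{HM} showed, by sliding catenoids, that planes are the only proper minimal surfaces in a half-space of $\R^3$. Rosenberg-Schulze-Spruck \cite{RSS} extended this to $P\times\R$ for parabolic $P$ of bounded sectional curvature, and Colombo-Magliaro-Mari-Rigoli \cite{CMMR} needed only a lower Ricci bound. Ding \cite[Theorem 1.2]{D} removed all curvature assumptions and weakened parabolicity.

\begin{theorem}\label{half}
Let $P$ be $M$-parabolic, and let $S$ be a connected minimal hypersurface without boundary, properly immersed in $P\times\R$. If $S$ lies in $P\times(0,\infty)$, then its image is $P\times\{c\}$ for some $c>0$.
\end{theorem}

Call a smooth domain $U$ \emph{mean concave} if the mean curvature vector of $\p U$ nowhere points into $U$. Our proof also gives the following corrected form of \cite[Corollary 1.3]{D} (see Remark \ref{hole}).

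\begin{corollary}\label{concave}
Let $P$ be $M$-parabolic and let $U\subset P\times[0,\infty)$ be a smooth mean concave domain. If $c$ is the infimum of the height on $U$, then $P\times\{c\}$ is a component of $\p U$. In particular, $U=P\times(c,\infty)$ when $\p U$ is connected.
\end{corollary}

The proofs in \cite{RSS,CMMR,D} all construct a substitute for the catenoid. In \cite{D} it comes from $BV$ minimizers of the capacity, which need not attain their boundary values. They are controlled through minimizing currents, interior regularity, and Lin's regularity theorem for the obstacle problem. The proof of Theorem \ref{equiv} there uses in addition a co-normal measure on rough boundaries and a second obstacle problem.

We prove Theorem \ref{half} in \S3 with no comparison surface. We regularize the lower envelope of $S$ by inf-convolution and obtain Lipschitz functions with $\cM v_\ep\le C\sqrt\ep$ on any given compact set. Testing with $(\phi-v_\ep)_+$ bounds their energy by $\cE(\phi)+o(1)$. Since $\ep\to0$ while $\phi$ is fixed, the curvature at infinity plays no role. The tools are the second variation of energy of a geodesic, Alexandrov's theorem on concave functions, the Poincar\'e inequality, and the strong maximum principle for harmonic functions.

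Theorem \ref{equiv} is proved in \S4 and \S5, independently of \S3. There we choose a boundary barrier first, and then add to the equation an absorption term fitted to it. The resulting Dirichlet problem has a smooth solution on every smooth bounded domain, mean convex or not, and the solution is itself a competitor for the energy.

The closest precedent for \S3 is the recent proof of the Hoffman-Meeks theorem by Colding-Minicozzi \cite{CM}, in which the square root of the distance to $S\subset\R^3$ is shown to be superharmonic on a plane. Cucinotta-Mondino \cite{CuM} obtained half-space theorems for perimeter minimizers over parabolic RCD spaces from Laplacian bounds for the distance. These works assume flatness and a lower Ricci bound, respectively. The individual devices below are also known. Inf-convolution is standard for viscosity solutions \cite{CIL}, and its Hessian comparison on manifolds appears in \cite{AFS,KL}. Julin-Juutinen \cite{JJ} combined it with Fatou's lemma to produce weak supersolutions of the $p$-Laplacian. Lemma \ref{null} follows the proof of \cite[Proposition 2.5]{D}, Lemma \ref{test} is the usual comparison argument of nonlinear potential theory, and Lemma \ref{grad} is Korevaar's argument \cite{K} (see \cite{Sp} for manifolds). All of these lemmas are proved here.

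\medskip
\noindent\textbf{Notational convention.} A \emph{regular domain} is a connected, relatively compact open set with smooth, possibly empty, boundary. Every compact set lies in one. We write $d$ for the distance, $B_r(\cdot)$ for open $r$-neighborhoods, $\mathbf h$ for the height function on the product, and $E_{n+1}$ for its gradient. Integrals are taken with respect to the volume $\cH^n$.

\section{Two properties of the capacity}

The function $F$ is convex and $1$-Lipschitz, and $F(\la\xi)\le\max\{1,\la^2\}F(\xi)$ for $\la>0$. Convexity gives
\begin{equation}\label{convex}
\lan Tv,D\phi-Dv\ran\le F(D\phi)-F(Dv).
\end{equation}
Let $v_i$ be Lipschitz functions on a regular domain $B$, with averages $\bar v_i$. By the inequalities of Jensen and Poincar\'e,
\begin{equation}\label{poincare}
\int_BF(Dv_i)\to0\qquad\Longrightarrow\qquad\int_B|Dv_i|+\int_B|v_i-\bar v_i|\to0.
\end{equation}

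\begin{lemma}\label{null}
Let $t>0$ and let $K$ be compact with $\cH^n(K)>0$. Suppose that compactly supported Lipschitz functions $\phi_i:\Si\to[0,t]$ satisfy $\cE(\phi_i)+\int_K(t-\phi_i)\to0$. Then $\capa_s(L)=0$ for all $s>0$ and all compact $L$. In particular, this conclusion holds if $\Si$ is $M$-parabolic.
\end{lemma}

\begin{proof}
Take $\eta\in\cL_1(L)$ and a regular domain $B\supset K\cup\spt\eta$. Since $\phi_i\to t$ in $L^1(K)$, \eqref{poincare} shows that $\phi_i\to t$ in $W^{1,1}(B)$. The functions $\psi_i=\phi_i+\eta(t-\phi_i)$ belong to $\cL_t(L)$, and
$$\cE(\psi_i)\le\cE(\phi_i)+\int_B\big|D\big(\eta(t-\phi_i)\big)\big|\to0.$$
Hence $\capa_s(L)\le\cE(s\psi_i/t)\to0$.
\end{proof}

For a locally Lipschitz function $v$ on an open set $\Om$ and a constant $\de\ge0$, we say that $\cM v\le\de$ \emph{weakly} if $-\int\lan Tv,D\zeta\ran\le\de\int\zeta$ for all Lipschitz $\zeta\ge0$ with compact support in $\Om$.

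\begin{lemma}\label{test}
Let $\phi\in\cL_t(K)$. If $0\le v\le t$ and $\cM v\le\de$ weakly on a neighborhood of $\spt\phi$, then
$$\int_KF(Dv)\le\cE(\phi)+\de\int_\Si\phi.$$
\end{lemma}

\begin{proof}
Use $\zeta=(\phi-v)_+$, which satisfies $0\le\zeta\le\phi$. By \eqref{convex},
$$\int_{\{\phi>v\}}\big(F(Dv)-F(D\phi)\big)\le-\int\lan Tv,D\zeta\ran\le\de\int_\Si\phi.$$
On $K\setminus\{\phi>v\}$ we have $v=t$, so $Dv=0$ almost everywhere on this set.
\end{proof}

\section{Half-space properties for minimal hypersurfaces in $P\times\R$}

We use only the following local property of a closed set $A\subset P\times\R$.
\begin{itemize}
\item[$(*)$] Suppose that $q$ is smooth near $y\in P$, and that the restriction of $(y',s')\mapsto s'+q(y')$ to $A$ has a local minimum at $(y,s)$. Then $A$ contains the graph of a smooth function $w$, defined near $y$, with $w(y)=s$ and $\cM w(y)\le0$.
\end{itemize}
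The image of a proper minimal immersion is closed and satisfies $(*)$. Indeed, any sheet through $(y,s)$ is normal there to $Dq+E_{n+1}$, so it is locally a minimal graph. The closure of a smooth mean concave domain $U$ also satisfies $(*)$. Here the points just below $(y,s)$ are not in $\overline U$, so $(y,s)\in\p U$. As before $\p U$ is locally the graph of some $w$, and $U$ lies above it, so $\cM w\le0$.

Let $A$ be a closed set satisfying $(*)$, with $\inf_A\mathbf h=0$. Its truncated lower envelope and the inf-convolutions of that envelope are
$$v(x)=\min\Big\{1,\inf_{(x,s)\in A}s\Big\},\qquad
v_\ep(x)=\min\Big\{1,\inf_{(y,s)\in A}\Big(s+\frac{d(x,y)^2}{2\ep}\Big)\Big\},$$
where $\inf\emptyset=\infty$. Only points with $0\le s<1$ and $d(x,y)<\sqrt{2\ep}$ affect $v_\ep(x)$. Since $A$ is closed and $P$ is complete, the second infimum is attained, and $v_\ep\uparrow v$ pointwise as $\ep\downarrow0$.

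\begin{lemma}\label{super}
Let $\Om\subset P$ be a regular domain, and choose $\kappa\ge0$ so that the sectional curvature is at least $-\kappa$ on $B_1(\Om)$. For all small $\ep>0$, the function $v_\ep$ is locally Lipschitz on $\Om$ and
\begin{equation}\label{almost}
\cM v_\ep\le n\kappa\sqrt{2\ep}\qquad\text{weakly on }\Om.
\end{equation}
\end{lemma}

\begin{proof}
The function $d^2$ is smooth near the diagonal. So for small $\ep$, in a small coordinate ball about any point of $\Om$, the function $v_\ep$ is an infimum of smooth functions with uniformly bounded second derivatives. It is therefore locally the sum of a concave function and a smooth one. In particular it is locally Lipschitz. By Alexandrov's theorem \cite[Theorem A.2]{CIL}, it has a second order Taylor expansion at almost every point.

We first check the inequality at such a point $x$. If $v_\ep(x)=1$, then $x$ is a maximum point and $\cM v_\ep(x)\le0$. Otherwise let $(y,s)\in A$ attain the infimum, and put $r=d(x,y)<\sqrt{2\ep}$. Property $(*)$ with $q=d(x,\cdot)^2/(2\ep)$ gives a function $w$ with $\cM w(y)\le0$ and
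\begin{equation}\label{touch}
v_\ep(x')\le w(y')+\frac{d(x',y')^2}{2\ep}\quad\text{for $(x',y')$ near $(x,y)$, with equality at }(x,y).
\end{equation}
Fixing $y'=y$, we see that $|Dv_\ep(x)|=r/\ep$.

Let $\gamma:[0,1]\to P$ be the minimizing geodesic from $x$ to $y$, and let $e$ be a parallel unit field along it. The first and second variation formulas for the curves $\gamma_\la(\tau)=\exp_{\gamma(\tau)}(\la e(\tau))$ give
$$d\big(\gamma_\la(0),\gamma_\la(1)\big)^2\le\int_0^1|\gamma_\la'|^2\,d\tau\le r^2+\kappa r^2\la^2+o(\la^2).$$
Put $(x',y')=(\gamma_\la(0),\gamma_\la(1))$ in \eqref{touch} and compare the expansions in $\la$. With $T_xP$ and $T_yP$ identified by parallel transport, we get
$$Dv_\ep(x)=Dw(y)=:\xi,\qquad D^2v_\ep(x)\le D^2w(y)+\frac{\kappa r^2}{\ep}\,I.$$
Let $W=\sqrt{1+|\xi|^2}$, so that $W\ge r/\ep$. At a point where the gradient is $\xi$, the operator $\cM$ contracts the Hessian with the positive definite matrix $W^{-1}(I-W^{-2}\xi\otimes\xi)$, whose trace is at most $n/W$. Hence
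\begin{equation}\label{pointwise}
\cM v_\ep(x)\le\cM w(y)+\frac{n\kappa r^2}{\ep W}\le n\kappa r\le n\kappa\sqrt{2\ep}.
\end{equation}

For the weak inequality, a partition of unity lets us assume that the test function $\zeta\ge0$ is supported in one of the coordinate balls above. Let $z_j$ be standard mollifications of $v_\ep$ in these coordinates. On $\spt\zeta$ their gradients are uniformly bounded and their Hessians are uniformly bounded above, so $\cM z_j$ is uniformly bounded above. Wherever $v_\ep$ has a second order expansion, $Dz_j\to Dv_\ep$ and $D^2z_j\to D^2v_\ep$. Dominated convergence, Fatou's lemma and \eqref{pointwise} now give
\[
-\int\lan Tv_\ep,D\zeta\ran=\lim_{j\to\infty}\int\zeta\,\cM z_j\le n\kappa\sqrt{2\ep}\int\zeta.\qedhere
\]
\end{proof}

\begin{theorem}\label{slice}
Let $P$ be $M$-parabolic, and let $A\subset P\times\R$ be a nonempty closed set satisfying $(*)$. If $c=\inf_A\mathbf h$ is finite, then $P\times\{c\}\subset A$.
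\end{theorem}

\begin{proof}
Translate so that $c=0$. Let $B$ be a regular domain and $\phi\in\cL_1(\overline B)$. Apply Lemma \ref{super} on a regular domain containing $\spt\phi$. Then Lemma \ref{test} gives
$$\limsup_{\ep\to0}\int_BF(Dv_\ep)\le\cE(\phi).$$
The left side does not depend on $\phi$, so it is at most $\capa_1(\overline B)$, which is zero by Lemma \ref{null}. Since $v_\ep\to v$ in $L^1(B)$, \eqref{poincare} shows that $v$ is almost everywhere constant on $B$. As $B$ is arbitrary, $v$ equals a constant $m\ge0$ almost everywhere on $P$.

Given $\de\in(0,1)$, choose $x$ with $v(x)<\de$. For small $\ep$, a point $(y,s)\in A$ which realizes $v_\ep(x)$ has $s<\de$, and by $(*)$ the set $A$ contains a smooth graph through it. So $v<\de$ on a neighborhood of $y$, and $m<\de$. Thus $m=0$. The closed set $A$ contains $(x,0)$ for almost every $x$, hence for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
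By Theorem \ref{slice}, the image of $S$ contains $P\times\{c\}$, where $c=\inf_S\mathbf h$. In particular $c>0$. The function $\mathbf h$ is harmonic on the connected manifold $S$ and attains its minimum, so $\mathbf h\equiv c$ on $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{concave}]
Theorem \ref{slice} for $A=\overline U$ gives $P\times\{c\}\subset\p U$. This slice is connected, and it is open and closed in the $n$-manifold $\p U$.
\end{proof}

\section{A Dirichlet problem with absorption}

We consider equations $\cM u=au-b$, where $a\ge0$ and $b$ are smooth, on a regular domain $\Om\subset\Si$ with $\p\Om\ne\emptyset$. We use three textbook facts about them \cite[Chapters 6, 10, 13]{GT}.
\begin{itemize}
\item[(i)] A subsolution which lies below a supersolution on $\p\Om$ lies below it in $\Om$.
\item[(ii)] The linearized operator, with zero boundary values, is an isomorphism from $C^{2,\alpha}$ to $C^{\alpha}$.
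\item[(iii)] $C^{2,\alpha}$ solutions are smooth, and a bound on $|u|+|Du|$ gives bounds on all derivatives. This holds locally in the interior, and up to the boundary if $u=0$ on $\p\Om$.
\end{itemize}
One lemma provides both the global and the interior gradient bound.

\begin{lemma}\label{grad}
Let $u\in C^\infty(\overline\Om)$ satisfy $0\le u\le1$, and $|Du|\le1$ on $\p\Om$. Let $B=B_r(p)$, with $r$ less than the injectivity radius at $p$. Suppose that on $B\cap\Om$
$$\cM u=au-b,\qquad a\ge0,\qquad |a|+|b|+|Da|+|Db|\le\Lambda.$$
Then $|Du|$ is bounded on $B_{r/2}(p)\cap\Om$ by a constant depending only on $\Lambda$ and $B$.
\end{lemma}

\begin{proof}
We work on the graph of $u$ over $B\cap\Om$, with gradient $\nabla$, Laplacian $\Delta$, upward unit normal $\nu$ and mean curvature $H=a\mathbf h-b$. Constants $C$ depend only on $\Lambda$ and $B$. The function $\theta=\lan\nu,E_{n+1}\ran=(1+|Du|^2)^{-1/2}$ satisfies the Jacobi equation
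$$\Delta\theta=-\big(|\mathrm{II}|^2+\overline{\mathrm{Ric}}(\nu,\nu)\big)\theta-\lan\nabla H,E_{n+1}\ran.$$
Here $\lan\nabla H,E_{n+1}\ran=a(1-\theta^2)-\theta\lan uDa-Db,\nu\ran\ge-\Lambda\theta$, so $\Delta\theta\le C\theta$.

Let $\varphi=1-\mathbf h/2-d(p,\cdot)^2/r^2$ and $\eta=e^{k\varphi}-1$, with $k>0$ to be chosen. Since $|H|\le\Lambda$, we have $\Delta\varphi\ge-C$. Moreover $\eta\le0$ over $\p B$, and $\eta\ge e^{k/4}-1$ over $B_{r/2}(p)$. It therefore suffices to bound the maximum $\mu$ of $\eta/\theta$ over $\overline{B\cap\Om}$, which we may assume positive.

If $\mu$ is attained over $\p\Om$, then $\mu\le\sqrt2e^k$. Otherwise $\eta-\mu\theta$ has an interior maximum equal to zero, at which
$$e^{k\varphi}\big(k^2|\nabla\varphi|^2-Ck\big)\le\Delta\eta\le\mu\Delta\theta\le C\eta\le Ce^{k\varphi}.$$
Fix $k=k(\Lambda,B)$ so large that this forces $|\nabla\varphi|\le1/4$. Differentiating $\varphi$ in the direction of steepest ascent of the graph gives $|\nabla\varphi|\ge\theta(|Du|/2-2/r)$. Since $1/\theta\le1+|Du|$, we obtain $|Du|\le1+8/r$ at this point. Hence $\mu\le(2+8/r)e^k$.
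\end{proof}

\begin{proposition}\label{dirichlet}
Let $L\subset\Om$ be compact, and let $f\ge0$ be smooth with $\spt f\subset L$. There is $u\in C^\infty(\overline\Om)$ with $0\le u\le1$ and $u=0$ on $\p\Om$, such that
\begin{equation}\label{solution}
\cM u=-f(1-u)\quad\text{on }L,\qquad\qquad\int_\Om F(Du)\le\int_\Om f(1-u).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=d(\cdot,\p\Om)$ on $\overline\Om$. On $\p\Om$ we have $\cM(\rho-\la\rho^2)=(\Delta_\Si\rho-\la)/\sqrt2$, which is negative for a large constant $\la$. Choose $\psi\in C^\infty(\overline\Om)$ with $0<\psi\le1$ in $\Om$, equal to $\rho-\la\rho^2$ near $\p\Om$ and to $1$ near $L$. The set $\{\cM\psi>0\}$ has compact closure in $\Om\setminus L$. So there is a nonnegative $g\in C_c^\infty(\Om\setminus L)$ with $\cM\psi\le g\psi$. For $\sigma\in[0,1]$ consider
\begin{equation}\label{family}
\cM u=gu-\sigma f(1-u)\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om.
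\end{equation}
The function $0$ is a subsolution, and $\psi$ is a supersolution because $f(1-\psi)=0$. By (i), every solution satisfies $0\le u\le\psi$, and hence $|Du|\le1$ on $\p\Om$. Lemma \ref{grad}, applied on finitely many balls, bounds $|Du|$ on $\overline\Om$ independently of $\sigma$. Thus the set of $\sigma$ for which \eqref{family} is solvable is closed by (iii). It is open by (ii), and it contains $0$, with $u=0$.

Let $u$ be the solution for $\sigma=1$. The equation in \eqref{solution} holds since $g=0$ on $L$. By \eqref{convex} with $\phi=0$,
\[
\int_\Om F(Du)\le\int_\Om\lan Tu,Du\ran=\int_\Om\big(fu(1-u)-gu^2\big)\le\int_\Om f(1-u).\qedhere
\]
\end{proof}

\section{Existence of graphs over $M$-nonparabolic manifolds}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (2) implies (1), and Lemma \ref{null} gives the converse.

\smallskip
\emph{$(2)\Rightarrow(3)$ and $(2)\Rightarrow(4)$.} The manifold $\Si$ is noncompact, since otherwise the constant $t$ would be a competitor of zero energy. Let $K$ be compact with $\cH^n(K)>0$. Exhaust $\Si$ by regular domains $\Om_0\subset\subset\Om_1\subset\subset\cdots$ with $K\subset\Om_0$. Take any functions $f_i\in C_c^\infty(\Om_0)$ with $0\le f_i\le1$ and $f_i=1$ on $K$. Let $u_i$ be given by Proposition \ref{dirichlet} for $(\Om,L,f)=(\Om_i,\overline{\Om_{i-1}},f_i)$, and extend it by zero. Put
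$$m_i=\int_\Si f_i(1-u_i)\le\cH^n(\Om_0).$$
Then $\cE(u_i)+\int_K(1-u_i)\le2m_i$. By Lemma \ref{null} and (2), no subsequence of $m_i$ tends to zero. So we may assume $m_i\to m>0$. We use two choices of $f_i$.

For (4), take $f_i=f$ independent of $i$. By Lemma \ref{grad} and (iii), a subsequence of $u_i$ converges locally smoothly on $\Si$ to a function $u$ with $0\le u\le1$. It satisfies $\cM u=-f(1-u)\le0$ and $\int_\Si\cM u=-m\neq0$. Hence its graph is not flat.

For (3), take $f_i$ supported in $B_{1/i}(K)$. On each compact subset of $\Si\setminus K$ we have $\cM u_i=0$ for large $i$. As before, a subsequence converges locally smoothly on $\Si\setminus K$ to a solution of $\cM u=0$ with $0\le u\le1$. For $\eta$ as in \eqref{flux} and large $i$,
$$\int_\Si\lan Tu_i,D\eta\ran=\int_\Si\eta f_i(1-u_i)=m_i.$$
Since $D\eta$ has compact support in $\Si\setminus K$, we get $\Phi(u)=m>0$. In particular $u$ is not constant, and $1+u$ is the required solution.

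\smallskip
\emph{$(4)\Rightarrow(1)$.} After adding a constant, $0\le u\le t$ for some $t>0$. Lemma \ref{test} with $\de=0$ gives $\capa_t(K)\ge\int_KF(Du)$, which is positive for a large closed ball $K$.

\smallskip
\emph{$(3)\Rightarrow(1)$.} Take $K$ and $u$ as in (3). Changing the sign of $u$ if necessary and adding a constant, we may assume that $\Phi(u)>0$ and $0\le u\le t-1$ for some $t$. Let $L$ be a compact neighborhood of $K$, and let $\phi\in\cL_t(L)$. The function $\eta=\min\{1,(\phi-u)_+\}$, extended by $1$ on $K$, is admissible in \eqref{flux}. By \eqref{convex},
$$\Phi(u)=\int_{\{0<\phi-u<1\}}\lan Tu,D\phi-Du\ran\le\cE(\phi).$$
Therefore $\capa_t(L)\ge\Phi(u)>0$.
\end{proof}

\section{Appendix: remarks on the statements}

This appendix explains the two places where our statements differ from those of \cite{D}. It is not used in the proofs above. First, the plane is parabolic, and yet it satisfies condition (3) of Theorem \ref{equiv} if the flux requirement is dropped.

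\begin{proposition}\label{plane}
For every compact $K\subset\R^2$ with $\cH^2(K)>0$, the equation $\cM u=0$ has a smooth positive bounded non-constant solution on $\R^2\setminus K$.
\end{proposition}

\begin{proof}
Let $f=(x_1-\bar x_1)\chi_K$, where $\bar x_1$ is the average of $x_1$ on $K$, and let $V_0$ be the gradient of the Newtonian potential of $f$. Since $\int f=0$ and $\int x_1f>0$, the field $V_0$ is $O(|x|^{-2})$ and does not vanish identically near infinity.

Consider the space of vector fields $X=W^{1,4}\cap L^{3/2}(\R^2)$, which embeds in $L^\infty$. By the Calder\'on-Zygmund inequality, $V_0\in X$ and $Q=D\Delta^{-1}\dv$ is bounded on $X$. The map $N(V)=V-V/\sqrt{1+|V|^2}$ has Lipschitz constant $O(R^2)$ on the ball of small radius $R$ about $0$ in $X$. For small $\ep>0$, the contraction principle gives a solution of $V=\ep V_0+QN(V)$ with $\|V-\ep V_0\|_X=O(\ep^3)$.

Then $V=Du$ for a function $u\in C^{1,1/2}_{loc}$ which solves $\cM u=\ep f$ weakly. On $\R^2\setminus K$ it is a smooth solution of $\cM u=0$, and it is non-constant there when $\ep$ is small. By the Sobolev inequality, $u$ differs from a constant by a Lipschitz function in $L^6$, so it is bounded. Adding a constant makes it positive.
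\end{proof}

\begin{remark}\label{minimizing}
In \cite[Lemma 7.6]{D} a different normalization is used. There $u:\Si\to[0,t]$ is locally of bounded variation, has the constant value $t$ on $K$, is smooth outside $K$, and minimizes area under compactly supported changes which keep the value on $K$. The existence of a non-constant $u$ of this kind also implies (1). Indeed, let $B\supset K$ be a regular domain and $\phi\in\cL_t(\overline B)$. Replacing $u$ by $\max\{u,\phi\}$ lowers the area over $B$ by $\int_BF(Du)$, understood in the $BV$ sense. It raises the area elsewhere by at most $\cE(\phi)$. So $\capa_t(\overline B)\ge\int_BF(Du)$, which is positive for large $B$.
\end{remark}

\begin{remark}\label{hole}
In \cite[Corollary 1.3]{D} the conclusion is that $U$ is a slab or a half-space, with no assumption on $\p U$. However, removing the closed unit ball centered at $(0,0,2)$ from $\R^2\times(0,\infty)$ leaves a smooth mean concave domain. So only the lowest boundary component need be a slice. The $M$-parabolicity in Corollary \ref{concave} cannot be weakened: on any other manifold, the region above the graph in Theorem \ref{equiv}(4), translated upward if necessary, violates the conclusion.
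\end{remark}

\end{document}
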